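\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A polynomial rotation threshold]{A polynomial rotation threshold for the Navier--Stokes--Coriolis system on periodic boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes equations with Coriolis force in a periodic box. Strong solutions are known to be global if the rotation is fast enough, but the speed required by the existing proofs grows at least exponentially with the size $R$ of the data. We show that the speed $CR^{256}$ suffices on every box, with an absolute constant $C$, and that the exponent drops to $72$ for almost every height of the box. Under the same condition, if the force is vertically invariant, the flow becomes two-dimensional at an exponential rate. No threshold $o(R)$ can give this last conclusion. The proof makes no comparison with a limit system. It rests on (i) a count of nearly resonant triads with a power saving, uniform in the shape of the box, and (ii) a modified enstrophy, in which low frequencies are put in normal form and high frequencies are left to the viscosity.
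\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Navier--Stokes--Coriolis system
\begin{equation}\tag{NSC}\label{NSC}
\left\{\begin{aligned}
&\pa_tu+u\cdot\nabla u+\Omega\,e_3\times u+\nabla P=\Delta u+f\,,\\
&\dive u=0\,,\qquad u(0)=u_0\,,
\end{aligned}\right.
\end{equation}
where $\Omega\in\R$ measures the speed of rotation about the vertical axis. The velocity $u$ and the force $f$ are divergence free and have zero mean. The domain is the box
\[
\T^3_a:=(\R/2\pi a_1\Z)\times(\R/2\pi a_2\Z)\times(\R/2\pi a_3\Z)\,,\qquad a\in(0,1]^3\,.
\]
With $\|\cdot\|_s$ the homogeneous $H^s$ norm defined in \eqref{norm}, we assume
\begin{equation}\label{data}
\|u_0\|_1\le R\,,\qquad \operatorname*{ess\,sup}_{t\geq0}\|f(t)\|_0\le R\,,\qquad R\ge1\,.
\end{equation}

The local theory (see \cite{CF,CDGG}) provides a unique maximal strong solution
\[
u\in C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)\,,
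\]
and $T^*=\infty$ if $\|u(t)\|_1$ stays bounded. Babin, Mahalov and Nicolaenko \cite{BMN97,BMN99} proved that $T^*=\infty$ once $|\Omega|$ exceeds a threshold depending on $R$. We ask how large this threshold has to be, and show that a power of $R$ is enough.

Let $\bar u$ be the average of $u$ in $x_3$, and let $\tilde u:=u-\bar u$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $a\in(0,1]^3$, all data satisfying \eqref{data}, and
\begin{equation}\label{threshold}
|\Omega|\ge C R^{256}\,,
\end{equation}
the following hold.

\noindent$(i)$ The strong solution of \eqref{NSC} is global, and $\sup_{t\ge0}\|u(t)\|_1\le CR^{8}$.

\noindent$(ii)$ If $f$ does not depend on $x_3$, then
\begin{equation}\label{decay}
\|\tilde u(t)\|_0\le 2e^{-t/3}\|\tilde u_0\|_0\,,\qquad t\ge0\,.
\end{equation}

For every $a_1,a_2$ and almost every $a_3$, the exponents $256$ and $8$ can be replaced by $72$ and $3$, with $C$ depending on $a$.
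\end{theorem}

For large times, the threshold depends only on the force.

\begin{corollary}\label{leray}
Let $f$ be as in \eqref{data} and let $|\Omega|\ge C(2R)^{256}$. Every Leray--Hopf solution satisfying the strong energy inequality, with an arbitrary datum in $L^2$, is a strong solution after a finite time. If $f$ does not depend on $x_3$, then $\|\tilde u(t)\|_0=O(e^{-t/3})$.
\end{corollary}

Conclusion $(ii)$ fails in general when $1\le\Omega\le c(a)R$; see Remark \ref{necessary}. The true threshold for $(ii)$ therefore lies between two powers of $R$.

\smallskip\noindent
\textbf{Derivation from the physical system.}
After a dilation, any rectangular periodic box has the form $\T^3_a$. Consider a flow $U$ with viscosity $\nu$, rotation $\Omega_0$ and force $F$, and write $U(t,x)=\nu u(\nu t,x)$. Then $u$ solves \eqref{NSC} with $\Omega=\Omega_0/\nu$ and a force of size $\|F\|_0/\nu^2$. Thus $R$ is the larger of a Reynolds number and a Grashof number. For a fixed datum and no force, Theorem \ref{main} gives global regularity as soon as $\nu\gtrsim|\Omega_0|^{-1/255}$ and $|\Omega_0|$ is large.

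\smallskip\noindent
\textbf{Phase space and notation.}
Integrals are taken with respect to the normalized measure, and $\langle u,w\rangle:=\int u\cdot w$. Let $\Lambda:=\prod_{j=1}^3a_j^{-1}\Z$. For a function with zero mean we write
\begin{equation}\label{norm}
u=\sum_{k\in\Lambda\setminus\{0\}}\hat u(k)e^{\ii k\cdot x}\,,\qquad \|u\|_s^2:=\sum_{k\ne0}|k|^{2s}|\hat u(k)|^2\,.
\end{equation}
We denote by $\Pi_K$ the projection on $|k|\le K$ and by $\mathbb P$ the Leray projector. A wave vector $k=(k_h,k_3)$ is \emph{horizontal} if $k_3=0$. We split $\bar u=v+\theta e_3$, with $v\cdot e_3=0$.

Constants implicit in $\lesssim$ are absolute unless stated otherwise. Since $a_j\le1$, nonzero components of wave vectors have modulus at least $1$, and $\Lambda$ has $O(N^3)$ points in a ball of radius $N\geq1$. Rescaling each variable to the standard torus shows that the Sobolev and Ladyzhenskaya inequalities hold uniformly in $a$.

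\smallskip\noindent
\textbf{Ideas of the proof.}
We follow the scheme used by Feola, Iandoli and Murgante \cite{FIM} for quantum hydrodynamics on irrational tori. They correct a Sobolev norm by a cubic term, whose coefficients contain three-wave divisors. The lower bounds on these divisors, obtained by varying the torus, lose powers of the largest frequency. They therefore use these bounds only below a cutoff, and pay for the loss with a shorter lifespan.

Here the norm is the enstrophy and the divisors are $\Omega\Phi$, with
\[
\Phi=\pm\frac{k^1_3}{|k^1|}\pm\frac{k^2_3}{|k^2|}\pm\frac{k^3_3}{|k^3|}\,,\qquad k^1+k^2+k^3=0\,.
\]
While $\|u\|_1\lesssim Q$, viscosity absorbs the interactions above the frequency $K\sim Q^2$. Below $K$, any polynomial loss in $K$ is paid for by the size of $\Omega$. It remains to close the estimate with $Q$ polynomial in $R$, and there are two obstacles.

The first is that interactions among horizontal modes do not oscillate. They conserve $\|v\|_1$ but can amplify $\|\theta\|_1$. We give $v$ a large weight in the enstrophy, so that these terms are absorbed by the dissipation.

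The second is that on a general box $\Phi$ may vanish, or be arbitrarily small, for non-horizontal modes. We show that one wave vector belongs to only $O(N^{5/3})$ relevant triads of size $N$ with $|\Phi|\lesssim N^{-12}$. The exponent $2$ would be critical and would give an exponential bound for $Q$. Any smaller exponent gives a polynomial one.

\smallskip\noindent
\textbf{Some comments.}
Global regularity under fast rotation was proved in \cite{BMN97} for non-resonant boxes and in \cite{BMN99} for all boxes; see also \cite{Gal,CDGG}. These proofs first solve the limit system obtained as $|\Omega|\to\infty$, and then compare $u$ with its solution by Gronwall's lemma. The thresholds that can be extracted in this way are at least exponential in $R$.

For resonant boxes, \cite{BMN99} uses a count of order $N^2$ for exact resonances. Kishimoto and Yoneda \cite{KY} obtained a better count on the cube by arithmetic arguments, and could then weaken the dissipation. They also pass through the limit system. Near resonances were counted by Cheng and Sakellaris (see \cite{CS} and the references there), in order to obtain estimates of two-dimensional type for an approximate model. On $\R^3$, dispersion yields a polynomial threshold \cite{IT}. We know of no earlier polynomial threshold for general large data on any periodic box.

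The closest precedent for $(ii)$ is the work of Gallet \cite{Gallet}. He obtained explicit thresholds, polynomial up to logarithms, for the system linearized at a two-dimensional flow. His nonlinear result relies on the theorem of Babin, Mahalov and Nicolaenko, and its threshold is not explicit.

Several ingredients below are borrowed. The helical formulas are those of Waleffe \cite{Wal}. The cancellation in Lemma \ref{mixed} is known from \cite{Wal,BMN97}. Its use in an integration by parts in time appears in \cite{Gallet}, and in \cite{AW} for the $\beta$-plane. The absence of wave resonances for almost every box goes back to \cite{BMN97}. Lemma \ref{thin} adapts Jarn\'{\i}k's argument \cite{Jar} to a thin neighbourhood of a curve. For other uses of frequency splitting against small divisors, see \cite{Del,IP,FMM}.

We have not optimized the exponents, and we claim no lower bound on the threshold in $(i)$.

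\section{From (\ref{NSC}) to a system of inertial waves}

\subsection{Helical transform}
For $k\ne0$, the operator $\ii k\times$ is Hermitian on $k^\perp\subset\mathbb C^3$, with eigenvalues $\pm|k|$. A \emph{mode} is a pair $\alpha=(k,s)$ with $s=\pm1$. We set
\[
\lambda_\alpha:=s|k|\,,\qquad\omega_\alpha:=k_3/\lambda_\alpha\,,
\]
and choose unit vectors $h_\alpha$ with $\ii k\times h_\alpha=\lambda_\alpha h_\alpha$ and $h_{(-k,s)}=\overline{h_{(k,s)}}$. A divergence free field with zero mean has an orthogonal expansion $u=\sum_\alpha u_\alpha h_\alpha e^{\ii k\cdot x}$, and $|u_\alpha|\le|\hat u(k)|$.

Since $\curl(e_3\times u)=-\pa_3u$, we have $\mathbb P(e_3\times u)=-\curl^{-1}\pa_3u$. Hence \eqref{NSC} becomes
\begin{equation}\label{waves}
\dot u_\alpha=\ii\Omega\omega_\alpha u_\alpha+G_\alpha\,,\qquad G:=\Delta u+f+B(u)\,,
\end{equation}
where $B(u):=-\mathbb P(u\cdot\nabla u)=\mathbb P(u\times\curl u)$. The energy identity gives $\frac{d}{dt}\|u\|_0^2+\|u\|_0^2\le R^2$, so that
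\begin{equation}\label{energy}
\|u(t)\|_0\le R\,,\qquad 0\le t<T^*\,.
\end{equation}

For modes $\alpha_j=(k^j,s_j)$ we abbreviate $\lambda_{\alpha_j},\omega_{\alpha_j},h_{\alpha_j},u_{\alpha_j}$ to $\lambda_j,\omega_j,h_j,u_j$.

\begin{lemma}\label{helical}
Let $u\in H^2$ and $w\in L^2$ be divergence free with zero mean. With $k^3:=-k^1-k^2$,
\begin{equation}\label{Bw}
\langle B(u),w\rangle=\frac12\sum_{\alpha_1,\alpha_2}(\lambda_2-\lambda_1)\det\big(h_1,h_2,\hat w(k^3)\big)\,u_1u_2\,.
\end{equation}
Moreover, if $h\cdot k^3=0$, then
\begin{equation}\label{coef}
|(\lambda_2-\lambda_1)\det(h_1,h_2,h)|\le2|k^3||h|\,.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\int\det(u,\curl u,w)$ and symmetrize in $\alpha_1,\alpha_2$. The sum converges absolutely because $\hat u\in\ell^1$. This proves \eqref{Bw}. For $\phi_j:=h_je^{\ii k^j\cdot x}$ we have
\begin{align*}
(\lambda_2-\lambda_1)\,\phi_1\times \phi_2&=\phi_1\times\curl \phi_2+\phi_2\times\curl \phi_1\\
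&=\nabla(\phi_1\cdot \phi_2)-\dive(\phi_1\otimes \phi_2+\phi_2\otimes \phi_1)\,.
\end{align*}
Take the product with $h$. The gradient drops out and \eqref{coef} follows.
\end{proof}

\subsection{The role of the horizontal modes}
A \emph{triad} is a triple $\tau=(\alpha_1,\alpha_2,\alpha_3)$ with $k^1+k^2+k^3=0$. We put
\[
\Phi_\tau:=\omega_1+\omega_2+\omega_3\,,\qquad\mu_\tau:=\max_j|k^j|\,,\qquad\rho_\tau:=|k^1||k^2||k^3|\,.
\]
The number of horizontal vectors in a triad is three, one or zero. Accordingly we call it a \emph{flat}, a \emph{mixed} or a \emph{wave} triad.

\begin{lemma}\label{mixed}
If $\tau$ is mixed and $k^3$ is horizontal, then $|\lambda_2-\lambda_1|\le|k^1||k^2||\Phi_\tau|$.
\end{lemma}

\begin{proof}
We have $k^2_3=-k^1_3\neq0$ and $\omega_3=0$. Thus $\Phi_\tau=k^1_3(\lambda_2-\lambda_1)/(\lambda_1\lambda_2)$, and $|k^1_3|\ge1$.
\end{proof}

\subsection{Expansion of the enstrophy}
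For a parameter $L\ge1$ define
\[
\cE:=\|u\|_1^2+L\|v\|_1^2\,,\qquad\cD:=\|u\|_2^2+L\|v\|_2^2\,.
\]
Along a strong solution, $\cE$ is locally absolutely continuous in time.

\begin{lemma}\label{expansion}
For almost every $t<T^*$,
\begin{equation}\label{dE}
\tfrac12\dot\cE+\cD=-\langle f,\Delta(u+Lv)\rangle+\langle v\cdot\nabla\theta,\Delta\theta\rangle+T_1+LT_2\,.
\end{equation}
Here $T_1=\sum t_\tau u_1u_2u_3$ runs over the non-flat triads and has symmetric coefficients. The term
\begin{equation}\label{T2}
T_2=\frac12\sum_{k^3_3=0\ne k^1_3}(\lambda_2-\lambda_1)|k^3|^2\det\big(h_1,h_2,\hat v(k^3)\big)u_1u_2
\end{equation}
can be written as $\sum t'_\tau u_1u_2u_3$, over the mixed triads with $k^3$ horizontal. The coefficients satisfy
\begin{align}
|t_\tau|&\lesssim\rho_\tau&&\text{for all }\tau\,,\label{t1}\\
|t_\tau|\lesssim\mu_\tau^2\rho_\tau|\Phi_\tau|\,,\qquad|t'_\tau|&\lesssim\mu_\tau\rho_\tau|\Phi_\tau|&&\text{for mixed }\tau\,.\label{t2}
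\end{align}
\end{lemma}

\begin{proof}
Test \eqref{waves} against $-\Delta(u+Lv)$. The rotation term does not contribute, since it is skew-adjoint, commutes with $\Delta$ and vanishes on horizontal modes. The flat triads contribute
\[
\langle \bar u\cdot\nabla\bar u,\Delta(\bar u+Lv)\rangle=\langle v\cdot\nabla\theta,\Delta\theta\rangle\,,
\]
because $\langle v\cdot\nabla v,\Delta v\rangle=0$ in two dimensions.

The rest of $\langle B(u),-\Delta u\rangle$ is $\sum\lambda_2\lambda_3^2\det(h_1,h_2,h_3)u_1u_2u_3$. Averaging over permutations gives
\[
t_\tau=\tfrac16(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)\det(h_1,h_2,h_3)\,.
\]
To get \eqref{t1}, label the modes so that $k^3$ is the shortest vector and use \eqref{coef}.

The rest of $\langle B(u),-\Delta v\rangle$ is \eqref{T2}, by \eqref{Bw}. Since $\hat v(k^3)$ is the horizontal projection of $\sum_{s_3}u_3h_3$, we have $|t'_\tau|\le\frac12|\lambda_2-\lambda_1||k^3|^2$. Both bounds in \eqref{t2} now follow from Lemma \ref{mixed}.
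\end{proof}

\section{Small divisors}

By \eqref{t2}, mixed triads cause no division problem. This section deals with wave triads. We write $\omega(k):=|k_3|/|k|$.

\begin{proposition}\label{divisors}
$(i)$ \textbf{(Counting estimate).} There is an absolute $c_0\in(0,1)$ with the following property. Let $a\in(0,1]^3$, $N\ge1$ and $k^1\in\Lambda$. There are $O(N^{5/3})$ vectors $k^2\in\Lambda$ for which some wave triad $\tau$ with vectors $k^1,k^2,k^3$ satisfies
\[
\mu_\tau\le N\,,\qquad\omega(k^1)\ge\max\{\omega(k^2),\omega(k^3)\}\,,\qquad|\Phi_\tau|\le c_0N^{-12}\,.
\]
$(ii)$ \textbf{(Measure estimate).} For every $a_1,a_2\in(0,1]$ and almost every $a_3\in(0,1]$, there is $\gamma\in(0,1)$ such that $|\Phi_\tau|>\gamma\mu_\tau^{-8}$ for all wave triads.
\end{proposition}

We prove one lemma for each part, and conclude at the end of the section.

\begin{lemma}\label{thin}
Let $\Gamma:=a_1^{-1}\Z\times a_2^{-1}\Z$ with $a_1,a_2\in(0,1]$. Let $F$ be a real polynomial on $\R^2$ such that $F(y)-|y|^8$ has degree at most $7$. Then, for $N\ge1$,
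\[
\#\big\{y\in\Gamma:\ |y|\le N\,,\ |F(y)|\le10^{-16}N^{-8/3}\big\}\lesssim N^{2/3}\,,
\]
uniformly in $F$ and $\Gamma$.
\end{lemma}

\begin{proof}
Put $\eta:=1/100$ and $w:=\eta N^{-1/3}$. By Sard's theorem we can choose $\epsilon\in[w^8,(2w)^8]$ such that $\pm\epsilon$ are regular values of $F$. Let
\[
S:=\{|F|\le\epsilon\}\,,\qquad Z:=\{|F|=\epsilon\}\,.
\]
The points to be counted lie in $S$. Since $F\to\infty$ at infinity, $Z$ is a finite union of smooth closed curves.

\emph{Step 1: lines.} On any line parametrized by arclength, $F$ is a monic polynomial of degree $8$. A point of $S$ on the line is within $2w$ of one of its complex roots. So the trace of $S$ on the line is covered by eight intervals of length $4w<1$. This has two consequences:
\begin{itemize}
\item[(a)] a line contains at most eight points of $S\cap\Gamma$;
\item[(b)] every point of $S$ is within distance $32w$ of $Z$.
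\end{itemize}

\emph{Step 2: curvature and length.} The total absolute curvature of $Z$ is the integral, over $\varphi\in[0,\pi)$, of the number of points where $Z$ is tangent to $e_\varphi:=(\cos\varphi,\sin\varphi)$. For almost every $\varphi$ the curvature is nonzero at all these points. They are then nondegenerate solutions of
\[
F=\pm\epsilon\,,\qquad e_\varphi\cdot\nabla F=0\,.
\]
By B\'ezout's theorem there are at most $2\cdot8\cdot7$ of them. Hence the total absolute curvature is $O(1)$. Each closed component contributes at least $2\pi$, so $Z$ has $O(1)$ components.

Choose $r\in[2N,3N]$ such that the circle $|y|=r$ is not contained in $Z$. It meets $Z$ in at most $32$ points, so $Z_r:=Z\cap\{|y|\le r\}$ has $O(1)$ components. Every line meets $Z$ in at most $16$ points, so the Cauchy--Crofton formula shows that $Z_r$ has length $O(N)$.

\emph{Step 3: covering.} By Step 2 we can cut $Z_r$ into $O(N^{2/3})$ arcs, each of length at most $\eta N^{1/3}$ and of total absolute curvature at most $\eta N^{-2/3}$. Such an arc stays within $w$ of the tangent line at one of its endpoints. Its $32w$-neighbourhood is therefore contained in a rectangle with sides $66\eta N^{1/3}$ and $66w$. The area of this rectangle is $(66\eta)^2<1/2$.

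A nondegenerate triangle with vertices in $\Gamma$ has area at least $1/2$. So the points of $\Gamma$ in the rectangle are collinear, and by (a) at most eight of them lie in $S$. By (b), these rectangles cover $S\cap\{|y|\le N\}$.
\end{proof}

In the next lemma a triad is labelled by its signs and by the integer vectors $n^j:=(a_1k^j_1,a_2k^j_2,a_3k^j_3)$. In this way $\Phi_\tau$ is a function of $a_3$.

\begin{lemma}\label{transversal}
Fix $a_1,a_2$ and a compact interval $I\subset(0,1]$. For a wave triad $\tau$ let $b_\tau:=\prod_j|n^j_3|/|n^j|$. Then, for every $\epsilon>0$,
\[
\operatorname{meas}\{a_3\in I:\ |\Phi_\tau|\le\epsilon\}\lesssim_{a_1,a_2,I}\epsilon/b_\tau\,.
\]
\end{lemma}

\begin{proof}
We have $\omega_j=\pm(1+a_3^2\kappa_j)^{-1/2}$, where $\kappa_j:=|k^j_h|^2/(n^j_3)^2$ does not depend on $a_3$. Hence $a_3\pa_{a_3}\omega_j=\omega_j^3-\omega_j$, and
\[
a_3\pa_{a_3}\Phi_\tau=3\omega_1\omega_2\omega_3+\Phi_\tau\Big(\frac12\sum_{i<j}(\omega_i-\omega_j)^2-1\Big)\,.
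\]
On $I$ the product $\omega_1\omega_2\omega_3$ has constant sign, and its modulus is comparable to $b_\tau$. So there is $c=c(a_1,a_2,I)>0$ such that, wherever $|\Phi_\tau|\le cb_\tau$, the derivative $\pa_{a_3}\Phi_\tau$ has that sign and modulus at least $cb_\tau$.

For $\epsilon<cb_\tau$, the levels $\pm\epsilon$ can thus be crossed in only one direction. The set in question is then an interval, of length at most $2\epsilon/(cb_\tau)$. For $\epsilon\ge cb_\tau$ the bound is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisors}]
$(i)$ We may assume $k^1_3\neq0$ and $|k^1|\le N$, so that $\omega:=\omega(k^1)\ge1/N$. Fix $m:=k^2_3$, for which there are at most $2N$ choices, and let $m':=-k^1_3-m$. For $y\in\R^2$ put
\[
X:=|y|^2+m^2\,,\qquad Y:=|y+k^1_h|^2+m'^2\,,
\]
and define
\begin{align*}
F(y)&:=\omega^{-4}X^2Y^2\prod_{\pm,\pm}\Big(\omega\pm\frac{m}{\sqrt X}\pm\frac{m'}{\sqrt Y}\Big)\\
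&\phantom{:}=\big(XY-\omega^{-2}(m^2Y+m'^2X)\big)^2-4\omega^{-4}m^2m'^2XY\,.
\end{align*}
This is a polynomial whose part of highest degree is $|y|^8$.

Let $k^2=(y,m)$ be one of the vectors to be counted. Then $X,Y\le N^2$. One of the four factors has modulus $|\Phi_\tau|$, and the other three have modulus at most $3\omega$. Therefore
\[
|F(y)|\le27\,\omega^{-1}N^8|\Phi_\tau|\le27c_0N^{-3}\,.
\]
With $c_0:=10^{-16}/27$, Lemma \ref{thin} gives $O(N^{2/3})$ values of $y$ for each $m$.

$(ii)$ Let $N$ be dyadic. Summing over the wave triads with $N\le\max_j|n^j|<2N$, we get
\[
\sum_\tau b_\tau^{-1}\lesssim N^3\cdot N^4\sum_{\substack{m,m'\in\Z\\ mm'(m+m')\ne0}}\frac1{|mm'(m+m')|}\lesssim N^7\,.
\]
By Lemma \ref{transversal}, the set of $a_3\in I$ for which $|\Phi_\tau|\le\gamma(\max_j|n^j|)^{-8}$ for some $\tau$ has measure $O_{a_1,a_2,I}(\gamma)$. Let $\gamma\to0$, exhaust $(0,1]$ by intervals $I$, and recall that $|n^j|\le|k^j|$.
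\end{proof}

\section{Energy estimates}

We treat the two parts of Theorem \ref{main} on general and generic boxes together. Let $M\ge2$ be a large absolute constant, and set
\begin{equation}\label{parameters}
L:=MR^4\,,\qquad Q:=MR^\sigma\,,\qquad K:=MQ^2\,.
\end{equation}
The exponent $\sigma$ and a resonance width $\delta$ are chosen as follows.
\begin{itemize}
\item[(A)] For an arbitrary box, $\sigma:=8$ and $\delta:=c_0K^{-12}$.
\item[(B)] For a box as in Proposition \ref{divisors}$(ii)$, $\sigma:=3$ and $\delta:=\gamma K^{-8}$.
\end{itemize}
We assume
\begin{equation}\label{Omega}
|\Omega|\ge MQ\big(\delta^{-1}K^{7/2}+L(LK)^{9/2}\big)\,.
\end{equation}
In case (A), the two terms on the right are constant multiples of $R^{256}$ and $R^{102}$. In case (B), they are constant multiples of $R^{72}$ and $R^{52}$. So \eqref{Omega} follows from the hypotheses of Theorem \ref{main}. Implicit constants below do not depend on $M$.

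\begin{proposition}\label{modified}
If $M$ is large enough and \eqref{Omega} holds, there is a real cubic form $\cC(u)$, involving finitely many modes, with these properties:

\noindent$\bullet$ $|\cC(u)|\le Q^2/8$ whenever $\cE\le4Q^2$;

\noindent$\bullet$ along the strong solution, $\frac{d}{dt}(\cE-2\cC)\le0$ at almost every time at which $Q^2\le\cE\le4Q^2$.
\end{proposition}

Subsection \ref{trilinear} contains three estimates for cubic sums. They are combined in Subsection \ref{proofmodified}, and the theorem is deduced in Subsection \ref{proofmain}.

\subsection{Trilinear forms}\label{trilinear}
All the sums below are invariant under $k^j\mapsto-k^j$, which conjugates their terms. They are therefore real.

\begin{lemma}[High frequencies]\label{high}
For $J\ge1$ and $g^1,g^2,g^3$ with zero mean,
\[
\sum_{\substack{k^1+k^2+k^3=0\\|k^1|\ge J/2,\ |k^2|\le|k^1|}}|\hat g^1(k^1)||\hat g^2(k^2)||\hat g^3(k^3)|\lesssim J^{-1/2}\|g^1\|_1\|g^2\|_1\|g^3\|_0\,.
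\]
\end{lemma}

\begin{proof}
Restrict to $N\le|k^1|<2N$. The $\ell^2$ norm of the first factor is at most $N^{-1}\|g^1\|_1$. The $\ell^1$ norm of the second is $O(N^{1/2}\|g^2\|_1)$. Apply Young's inequality and sum over $N=2^{j-1}J$, $j\geq0$.
\end{proof}

\begin{lemma}[Near resonances]\label{near}
Let $\mathcal R$ be the set of wave triads with $\mu_\tau\le K$ and $|\Phi_\tau|\le c_0K^{-12}$. Then
\[
\sum_{\tau\in\mathcal R}\rho_\tau|u_1u_2u_3|\lesssim\|u\|_0^{13/12}\|u\|_2^{23/12}\,.
\]
\end{lemma}

\begin{proof}
By symmetry we may keep only the triads in which $\omega(k^1)$ is the largest. Let $N=2^{-j}K\ge1$ and consider those with $N/2<\mu_\tau\le N$. For nonnegative sequences $d_1,d_2,d_3$, Proposition \ref{divisors}$(i)$ and the Cauchy--Schwarz inequality give
\begin{align*}
\sum_\tau d_1(k^1)d_2(k^2)d_3(k^3)&\lesssim N^{5/6}\sum_{k^1}d_1(k^1)\Big(\sum_{k^2}d_2(k^2)^2d_3(-k^1-k^2)^2\Big)^{1/2}\\
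&\le N^{5/6}\|d_1\|_{\ell^2}\|d_2\|_{\ell^2}\|d_3\|_{\ell^2}\,.
\end{align*}
In each of these triads, at least two vectors have length in $(N/4,N]$. We take $d_i(k)=|k||\hat u(k)|$, with two of the three sequences restricted to this shell. Summing over $N$ gives the bound $\|u\|_1\|u\|_{17/12}^2$. Finally,
\[
\|u\|_1\le\|u\|_0^{1/2}\|u\|_2^{1/2}\,,\qquad \|u\|_{17/12}^2\le\|u\|_0^{7/12}\|u\|_2^{17/12}\,.\qedhere
\]
\end{proof}

\begin{lemma}[Normal form]\label{normal}
Let $T(u)=\sum_{\mu_\tau\le J}c_\tau u_1u_2u_3$, with $|c_\tau|\le D\rho_\tau|\Phi_\tau|$. Define
\[
\cC_T(g^1,g^2,g^3):=\sum_{\mu_\tau\le J,\ \Phi_\tau\ne0}\frac{c_\tau}{\ii\Omega\Phi_\tau}\,g^1_{\alpha_1}g^2_{\alpha_2}g^3_{\alpha_3}\,.
\]
Then
\begin{equation}\label{Cbound}
|\cC_T(g^1,g^2,g^3)|\lesssim D|\Omega|^{-1}J^{3/2}\prod_{j=1}^3\|\Pi_Jg^j\|_1\,.
\end{equation}
Along the strong solution,
\begin{equation}\label{dC}
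\frac{d}{dt}\cC_T(u,u,u)=T(u)+\cC_T(G,u,u)+\cC_T(u,G,u)+\cC_T(u,u,G)\,.
\end{equation}
Moreover, if $J\ge Q^2$ and $\|u\|_1\le2Q$, then
\begin{equation}\label{Gbound}
\|\Pi_JG\|_1\lesssim J^2Q\,.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{Cbound} is Young's inequality, together with the fact that there are $O(J^3)$ vectors with $|k|\le J$. The identity \eqref{dC} follows from \eqref{waves}, since $c_\tau=0$ whenever $\Phi_\tau=0$.

The embeddings $H^1\subset L^6$ and $L^{3/2}\subset H^{-1/2}$ give, for divergence free $g,g'$ with zero mean,
\begin{equation}\label{product}
\|\Pi_J(g\cdot\nabla g')\|_1\lesssim J^{3/2}\|g\|_1\|g'\|_1\,.
\end{equation}
Hence $\|\Pi_JG\|_1\lesssim J^2Q+JR+J^{3/2}Q^2\lesssim J^2Q$.
\end{proof}

\subsection{Proof of Proposition \ref{modified}}\label{proofmodified}
We split the cubic terms in \eqref{dE} as
\[
T_1=T_1^{>}+T_1^{\rm res}+T_1^{\rm nr}\,,\qquad T_2=T_2^{>}+T_2^{\rm nr}\,.
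\]
Here $T_1^>$ collects the triads with $\mu_\tau>K$, and $T_2^>$ those with $\mu_\tau>LK$. The term $T_1^{\rm res}$ collects the wave triads with $\mu_\tau\le K$ and $|\Phi_\tau|\le\delta$. The terms $T_1^{\rm nr}$ and $T_2^{\rm nr}$ contain all remaining triads.

\smallskip
\emph{The corrector.} By \eqref{t1}, \eqref{t2} and $\delta\le K^{-2}$, Lemma \ref{normal} applies to $T_1^{\rm nr}$ with $J=K$ and $D\lesssim\delta^{-1}$. It applies to $LT_2^{\rm nr}$ with $J=LK$ and $D\lesssim L(LK)$. Let $\cC(u)$ be the sum of the two resulting forms, evaluated at $(u,u,u)$.

If $\cE\le4Q^2$, then \eqref{Cbound}--\eqref{Gbound} and \eqref{Omega} yield
\begin{equation}\label{corrector}
\begin{aligned}
|\cC|+\big|\dot\cC-T_1^{\rm nr}-LT_2^{\rm nr}\big|&\lesssim|\Omega|^{-1}\big(\delta^{-1}K^{7/2}+L(LK)^{9/2}\big)Q^3\\
&\le M^{-1}Q^2\,.
\end{aligned}
\end{equation}
The bound on $|\cC|$ does not use the equation. This proves the first assertion for large $M$.

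\smallskip
\emph{Size of the dissipation.} From now on assume $Q^2\le\cE\le4Q^2$. By \eqref{energy} and interpolation,
\[
Q^2\le\cE\le R\big(\|u\|_2+L\|v\|_2\big)\lesssim RL^{1/2}\cD^{1/2}\,.
\]
Therefore
\begin{equation}\label{Dlower}
\cD\gtrsim\frac{Q^4}{R^2L}=M^3R^{4\sigma-6}\,.
\end{equation}
We also have $\cD\ge\cE\ge Q^2$.

\smallskip
\emph{The force.} By \eqref{Dlower} and $\sigma\ge3$,
\[
|\langle f,\Delta(u+Lv)\rangle|\lesssim RL^{1/2}\cD^{1/2}\lesssim\frac{R^2L}{Q^2}\,\cD\le M^{-1}\cD\,.
\]

\smallskip
\emph{Flat triads.} We integrate by parts, and then use Ladyzhenskaya's inequality in two dimensions, interpolation and \eqref{energy}:
\begin{align*}
|\langle v\cdot\nabla\theta,\Delta\theta\rangle|&\le\|v\|_1\|\nabla\theta\|_{L^4}^2\lesssim\|v\|_1\|\theta\|_1\|\theta\|_2\\
&\le R\|v\|_2^{1/2}\|\theta\|_2^{3/2}\le RL^{-1/4}\cD=M^{-1/4}\cD\,.
\end{align*}

\smallskip
\emph{High frequencies.} In $T_1^>$, label the vectors so that $|k^1|\ge|k^3|\ge|k^2|$. Then $\rho_\tau\le|k^1||k^3|^2$. By \eqref{t1} and Lemma \ref{high},
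\[
|T_1^>|\lesssim K^{-1/2}\|u\|_1\|u\|_2^2\lesssim M^{-1/2}\cD\,.
\]
In $T_2^>$ we may assume $|k^1|\ge|k^2|$. Then $|k^3|\le2|k^1|$ and $|k^1|>LK/2$. By \eqref{coef}, each term of \eqref{T2} is $O\big(|k^1||k^3|^2|u_1||u_2||\hat v(k^3)|\big)$. Lemma \ref{high} gives
\[
L|T_2^>|\lesssim L(LK)^{-1/2}\|u\|_2\|u\|_1\|v\|_2\lesssim K^{-1/2}Q\,\cD= M^{-1/2}\cD\,.
\]

\smallskip
\emph{Near resonances.} In case (B), $T_1^{\rm res}=0$ by Proposition \ref{divisors}$(ii)$. In case (A), we use \eqref{t1}, Lemma \ref{near}, and \eqref{Dlower} with $\sigma=8$:
\[
|T_1^{\rm res}|\lesssim R^{13/12}\cD^{23/24}=\big(R^{26}/\cD\big)^{1/24}\,\cD\lesssim M^{-1/8}\cD\,.
\]

\smallskip
Inserting these bounds and \eqref{corrector} in \eqref{dE}, we find
\[
\frac12\frac{d}{dt}(\cE-2\cC)\le-\big(1-O(M^{-1/8})\big)\cD\,.
\]
The right-hand side is negative if $M$ is large. \qed

\subsection{Proof of the main result}\label{proofmain}

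\begin{lemma}[Bootstrap]\label{bootstrap}
Under \eqref{data} and \eqref{Omega}, we have $\cE(t)<4Q^2$ for all $t<T^*$.
\end{lemma}

\begin{proof}
Initially $\cE(0)\le(1+L)R^2\le2MR^6\le Q^2$. Suppose that $\cE$ first reaches $4Q^2$ at a time $t_1$. Let $t_0<t_1$ be the last earlier time at which $\cE=Q^2$. Proposition \ref{modified} applies on $[t_0,t_1]$ and gives
\[
\tfrac{15}{4}Q^2\le(\cE-2\cC)(t_1)\le(\cE-2\cC)(t_0)\le\tfrac54Q^2\,,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Lemma \ref{bootstrap} gives $\|u(t)\|_1\le2Q=2MR^\sigma$ on $[0,T^*)$. Hence $T^*=\infty$.

$(ii)$ Now $\tilde f=0$. Since $\langle B(u),u\rangle=\langle B(\bar u),\bar u\rangle=0$, formula \eqref{Bw} with $w=\bar u$ gives
\[
\frac12\frac{d}{dt}\|\tilde u\|_0^2+\|\tilde u\|_1^2=T_0:=-\frac12\sum_{k^3_3=0\ne k^1_3}(\lambda_2-\lambda_1)\det\big(h_1,h_2,\hat u(k^3)\big)u_1u_2\,.
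\]
Only mixed triads occur, and the first two factors are modes of $\tilde u$. Write $T_0=T_0^>+T_0^{\rm nr}$, according to whether $\mu_\tau>K$ or $\mu_\tau\le K$. By \eqref{coef} and Lemma \ref{high},
\[
|T_0^>|\lesssim K^{-1/2}\|u\|_1\|\tilde u\|_1^2\lesssim M^{-1/2}\|\tilde u\|_1^2\,.
\]

By Lemma \ref{mixed}, we can apply Lemma \ref{normal} to $T_0^{\rm nr}$ with $J=K$ and $D\lesssim1$. Call the resulting form $\cC_0$. Its first two arguments enter only through their non-horizontal modes.

The field $B(\bar u)$ does not depend on $x_3$, and
\[
B(u)-B(\bar u)=-\mathbb P(\tilde u\cdot\nabla u+\bar u\cdot\nabla\tilde u)\,.
\]
So \eqref{product} gives $\|\Pi_K\tilde G\|_1\lesssim K^2\|\tilde u\|_1$. By \eqref{Omega} we have $|\Omega|\ge MQK^{7/2}$. Together with \eqref{Cbound}--\eqref{Gbound} and $\|\Pi_K\tilde u\|_1\le K\|\tilde u\|_0$, this yields
\[
|\cC_0(u,u,u)|\lesssim M^{-1}\|\tilde u\|_0^2\,,\qquad\Big|\frac{d}{dt}\cC_0(u,u,u)-T_0^{\rm nr}\Big|\lesssim M^{-1}\|\tilde u\|_1^2\,.
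\]
For large $M$, the quantity $W:=\|\tilde u\|_0^2-2\cC_0(u,u,u)$ therefore satisfies
\[
\tfrac12\|\tilde u\|_0^2\le W\le\tfrac32\|\tilde u\|_0^2\,,\qquad\dot W\le-\|\tilde u\|_1^2\le-\tfrac23W\,.
\]
Thus $\|\tilde u(t)\|_0^2\le3e^{-2t/3}\|\tilde u_0\|_0^2$, which implies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leray}]
The energy inequality gives $\int_0^T\|u\|_1^2\,dt\le\|u_0\|_0^2+R^2T$. For large $T$, the set of times $t_0\le T$ with $\|u(t_0)\|_1\le2R$ thus has positive measure. Choose one from which the energy inequality holds, and apply Theorem \ref{main} from time $t_0$, with $2R$ in place of $R$.

The resulting strong solution coincides with $u$ by weak--strong uniqueness \cite{CF}. The proof of that result is not affected by the Coriolis term, which is skew-adjoint.
\end{proof}

\begin{remark}\label{necessary}
{\rm The classical inertial instability shows that $(ii)$ requires $|\Omega|\gtrsim_a R$. Let
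\[
U(x_2):=\tfrac12a_2^2R\sin(x_2/a_2)\,,\qquad f:=-U''e_1\,.
\]
Then $Ue_1$ is a steady solution, and \eqref{data} holds for nearby initial data. Put $m:=1/a_3$ and $A:=m^2-\pa_2^2$.

Look for a solution $e^{zt+\ii mx_3}w(x_2)$ of the linearized system. Eliminating the pressure and $w_3=\ii w_2'/m$ leaves
\[
(z+A)w_1=(\Omega-U')w_2\,,\qquad(z+A)Aw_2=-\Omega m^2w_1\,.
\]
Equivalently, $w_2$ lies in the kernel of
\[
\mathcal A_z:=(z+A)^2A-m^2\Omega\,(U'-\Omega)\,.
\]
For $z\ge0$ this operator is self-adjoint with compact resolvent. Its lowest eigenvalue is continuous in $z$ and positive for large $z$.

If $1\le\Omega\le a_2R/8$ and $R$ is large, that eigenvalue is negative at $z=0$. To see this, test with a fixed function supported where $U'\ge a_2R/4$. Hence it vanishes for some $z>0$, and the linearized system has an exponentially growing solution with zero vertical average.

On any bounded time interval, the solution of \eqref{NSC} is differentiable with respect to the datum at $Ue_1$. So \eqref{decay} fails for small perturbations in the growing direction.}
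\end{remark}

\end{document}
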